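# The Langlands correspondence for covers of tori: an Azumaya algebra and a multiplicity formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the categorical and refined local Langlands correspondences for all Brylinski–Deligne covers of tori over nonarchimedean local fields. We also determine the automorphic multiplicities of such covers over all global fields. The direct analogues of the statements for linear groups are false: the stack of parameters carries an Azumaya algebra, and packets are indexed by projective representations of the centralizer. As a consequence, multiplicity one, proved by Weissman for covers of split tori, fails in general. Multiplicities are unbounded already for double covers of two-dimensional tori over $\mathbb Q$.

## 1. Introduction

Let $F$ be a local or global field with $|\mu_n(F)|=n$ and absolute Galois group $\Gamma$. Let $T$ be an $F$-torus with cocharacter lattice $Y$, equipped with a Brylinski–Deligne extension [BD]. This has a $\Gamma$-invariant quadratic form $Q:Y\to\mathbb Z$, with bilinear form $B_Q$. Fix an embedding $\mu_n(F)\subset\mathbb C^\times$ and push all $n$-fold covers out to extensions by $\mathbb C^\times$. A representation is *genuine* if $\mathbb C^\times$ acts by scalar multiplication.

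Put $Y^\sharp=\{y:B_Q(y,Y)\subset n\mathbb Z\}$. This lattice defines an isogeny
$$1\to M\to T^\sharp\xrightarrow{\ \iota\ }T\to1,\qquad M=(Y/Y^\sharp)\otimes\mu_n .$$
The dual group of the cover is $\hat T^\sharp$. The pullback cover $\tilde T^\sharp$ maps to the centre of $\tilde T$, so it acts on an irreducible representation by a character, called the *core character*.

### Previous results

For linear tori, the correspondence is due to Langlands [La], and its categorical form to Zou [Zo] and Fu [Fu]. For covers the following is known.

* Weissman [We09, We16, We18] classified irreducible representations by their central characters, defined the L-group, and constructed parameters for split tori and some others. He determined which representations are automorphic, and proved multiplicity one for split tori.
* Shi and Zhao [SZ] defined covers $\tilde T_b$ of $T(F)$ for all $b$ in the Kottwitz set $B(T)=Y_\Gamma$. They matched L-parameters with genuine characters of $\tilde T^\sharp(F)$, and determined the $b$ for which a given packet is nonempty.
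* Nakata [Na1] computed Weissman's packet group when the ramification index of a splitting field is prime to $n$. In [Na2] he proved the finiteness of a global group which detects the automorphic members of a packet.

Le and Zhao [LZ] have recently studied depth-zero supercuspidal packets of tame covers. I have not been able to consult that paper, and it may overlap with the tame depth-zero case of Theorem B.

Three problems remained for general tori: to describe packets in terms of the dual group, to find the categorical correspondence, and to compute the automorphic multiplicities. We solve all three, with no restriction on ramification or residue characteristic.

### New results

For $F$ local, let $H=H^1(F,M)$, let $\delta:T(F)\to H$ be the boundary map, and let $L=\delta T(F)$. The form $B_Q$ gives a perfect pairing on $H$. Put
$$r=[L^\perp:L\cap L^\perp]^{1/2}.$$

For $F$ nonarchimedean, let $U\subset L$ be the image of the maximal compact subgroup $T(F)_0$. Let $\mathrm{Loc}$ be the stack of L-parameters of the cover (§4). Every parameter has centralizer $S=(\hat T^\sharp)^\Gamma$. Write $\mathrm{Rep}$ for the category of smooth genuine complex representations.

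**Theorem A.** *Let $F$ be nonarchimedean. There are an Azumaya algebra $\mathcal A$ of rank $|H|$ on $\mathrm{Loc}$ and an equivalence of abelian categories*
$$\prod_{b\in B(T)}\mathrm{Rep}(\tilde T_b)\ \simeq\ \mathrm{QCoh}(\mathrm{Loc},\mathcal A).$$
*It takes translation by $T^\sharp$-isocrystals to tensor product with the Poincaré line bundles. The algebra $\mathcal A$ is split if and only if $U^\perp\subset U$. When it is not split, there is no equivalence with $\mathrm{QCoh}(\mathrm{Loc})$ having this compatibility.*

**Theorem B.** *Let $F$ be nonarchimedean. Fix a parameter, and a class $b_0$ on which its packet is nonempty. There are a central extension $\tilde S$ of $S$ by $\mathbb C^\times$ and a bijection $\pi\mapsto\rho_\pi$ from the union of the packets over all $b$ to the irreducible genuine algebraic representations of $\tilde S$. Each $\rho_\pi$ has dimension $r$. The map $\hat T^\Gamma\to S$ lifts to $\tilde S$, and if $\pi$ is a representation of $\tilde T_b$, then $\hat T^\Gamma$ acts on $\rho_\pi$ by the character $b-b_0$.*

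For $F$ global, put
$$\mathfrak S=\{s\in H^1(F,M):s_v\in L_v^\perp\text{ for all }v\},\qquad \mathfrak S_0=\mathfrak S\cap\delta T(F),$$
$$\mathfrak K=\ker\big(\ker^1(F,T^\sharp)\to\ker^1(F,T)\big).$$
These groups are finite. Global parameters are defined in §5, in class field theoretic terms. We do not use the global L-group.

**Theorem C.** *Let $\pi=\otimes_v\pi_v$ be an irreducible admissible genuine representation of $\tilde T(\mathbb A)$. Each global parameter $\varphi$ extending its core character defines a linear action of $\mathfrak S$ on $\rho_\pi=\otimes_v\rho_{\pi_v}$. The automorphic multiplicity of $\pi$ is*
$$m(\pi)=\sum_\varphi\dim\rho_\pi^{\,\mathfrak S,\varphi}.$$
*It is zero unless the central character of $\pi$ is trivial on the elements of $T(F)$ central in $\tilde T(\mathbb A)$. In that case*
$$m(\pi)=\frac{|\mathfrak K|\,\prod_v r_v}{[\mathfrak S:\mathfrak S_0]}.$$

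The first formula has the shape conjectured for linear groups by Kottwitz [Ko84, §12]. The difference is that the local factors are only projective representations of $\mathfrak S$. This cannot be avoided.

**Theorem D.**

1. *There is a double cover of a two-dimensional torus over $\mathbb Q_3$ for which $S=(\mathbb Z/2)^2$, but every packet, taken over all $b$, has exactly one member. Its algebra $\mathcal A$ is not split.*
2. *For every $k\ge1$ there is a double cover of a two-dimensional torus over $\mathbb Q$ all of whose genuine automorphic representations have multiplicity $4^{k-1}$.*

### Method

Fu's idea [Fu] is to view the stack of parameters as the dual of the Picard groupoid of isocrystals, so that the correspondence becomes a Fourier–Mukai transform. The cover of the groupoid of $T$-isocrystals is not a Picard groupoid in general. We show that it is a module over the cover of the groupoid of $T^\sharp$-isocrystals, which is one, and we apply the transform to this module. Its stabilizers are Heisenberg groups, and they produce $\mathcal A$.

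We use the quadratic structure on covers from [Zh, SZ], and a sign modification as in [GL]. The global argument uses Weil's lattice model of the Heisenberg representation [Wl]. The role of the lattice is played by $H^1(F,M)$, viewed as a maximal isotropic subgroup as in [PR].

## 2. Finite Heisenberg groups

Write $\Theta=\mu_n^{\otimes2}$. The *polarization* of a pointed map $f$ between commutative group objects is $f(x+y)-f(x)-f(y)$, regarded as a map on the smash product. We use the following known fact ([De], [GL], [Zh]; see also [SZ, §§1, 3]).

> The Brylinski–Deligne extension gives a pointed morphism of étale stacks $\mu:BT\to B^4\Theta$ which induces the same covering groups. Its polarization is the class of $B_Q$ in $H^4(BT\wedge BT,\Theta)=\mathrm{Hom}_\Gamma(Y\otimes Y,\mathbb Z/n)$.

Let $F$ be any local field. The form $B_Q$ induces a perfect symmetric pairing $M\times M\to\Theta$. By Tate duality [Mi, I.2], cup product gives a perfect skew-symmetric pairing
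$$\langle\ ,\ \rangle:H\times H\to H^2(F,\Theta)\to\mathbb C^\times .$$
The commutator in $\tilde T(F)$ is given by the polarization (see also [We16, §1]):
$$[t,t']=\langle\delta t,\delta t'\rangle. \tag{1}$$
Identifications with cup products hold up to a universal sign. We normalize $\langle\ ,\ \rangle$ so that (1) holds.

For orientation, $B_Q$ identifies $M$ with $\hat M=\ker(\hat T\to\hat T^\sharp)$. Tate–Nakayama duality then gives
$$L^\perp=\ker\big(H^1(F,\hat M)\to H^1(F,\hat T)\big)=S/\mathrm{im}(\hat T^\Gamma).$$
Thus $L^\perp$ and $\mathfrak S$ are the usual local and global S-groups, with $\hat T\to\hat T^\sharp$ in the role of the centre of the dual group.

We do not assume that $\langle\ ,\ \rangle$ is alternating. Define a homomorphism $p:H\to\mathbb Z/2$, the *parity*, by $\langle h,h\rangle=(-1)^{p(h)}$, and put
$$(h,h')=\langle h,h'\rangle\,(-1)^{p(h)p(h')}. \tag{2}$$
By (1), $p$ vanishes on $L$. Hence each subgroup of $L$ has the same annihilator for both pairings.

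**Lemma 1.** *The pairing $(\ ,\ )$ is alternating and perfect.*

*Proof.* It is alternating by construction. Define $c\in H$ by $\langle h,c\rangle=(-1)^{p(h)}$. Then $2c=0$ and $(h,h')=\langle h,h'+p(h')c\rangle$, so the radical lies in $\{0,c\}$. The quotient by the radical has square order. It therefore suffices to show that the 2-part of $|H|$ is a square.

If $4\nmid n$, the 2-part of $M$ is a symplectic $\mathbb F_2$-space, because $B_Q(y,y)=2Q(y)$. So it has square order.

For $F=\mathbb C$ we have $H=0$. For $F=\mathbb R$ we have $n\le2$, and $\dim H=\dim M-2\,\mathrm{rank}(\gamma-1)$ is even, where $\gamma$ is complex conjugation.

For $F$ nonarchimedean, duality and the Euler characteristic formula give
$$|H|=|M(F)|^2\,[\mathcal O_F:|M|\mathcal O_F].$$
The last factor is odd unless $F\supset\mathbb Q_2$. In that case it is the 2-part of $|M|$ raised to the power $[F:\mathbb Q_2]$. If $4\nmid n$, the base is a square. If $4\mid n$, the exponent is even. ∎

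**Lemma 2.** *Let $H$ be any finite abelian group with a perfect alternating pairing $(\ ,\ )$, and let $L\subset H$ be a subgroup. Let $\tilde L$ be a central extension of $L$ by $\mathbb C^\times$ with commutator $(\ ,\ )$.*

1. *$\tilde L$ is the preimage of $L$ in a central extension $\mathcal H$ of $H$ with commutator $(\ ,\ )$. This extension is unique up to an isomorphism fixing $\tilde L$, and the isomorphism is unique up to conjugation by $L^\perp$.*
2. *$\mathcal H$ has a unique irreducible genuine representation $\omega$, and its twisted group algebra is $\mathrm{End}(\omega)$.*
3. *The map $\pi\mapsto\rho_\pi=\mathrm{Hom}_{\tilde L}(\pi,\omega)$ is a bijection between the irreducible genuine representations of $\tilde L$ and of the preimage $\tilde L^\perp$ of $L^\perp$.*
4. *$\rho_\pi$ has dimension $[L^\perp:L\cap L^\perp]^{1/2}$. Its character is supported over $L\cap L^\perp$, where $\rho_\pi$ acts by the central character of $\pi$.*

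*Proof.* Central extensions of a finite abelian group by $\mathbb C^\times$ are classified by their commutators, and every alternating pairing occurs. Characters of $L$ extend to $H$, and the characters of $H/L$ are given by $L^\perp$. This proves (1). Part (2) is the finite Stone–von Neumann theorem.

The spans of $\tilde L$ and $\tilde L^\perp$ in $\mathrm{End}(\omega)$ are semisimple and are each other's commutants. The double centralizer theorem gives (3). Both groups have as centre the preimage of $L\cap L^\perp$, and Stone–von Neumann applied to $L^\perp/(L\cap L^\perp)$ gives (4). ∎

Let $\chi$ be the core character of an irreducible genuine representation of $\tilde T(F)$. The genuine representations with core character $\chi$ are those of
$$\tilde L_\chi=\tilde T(F)\big/\{\chi(a)^{-1}\iota(a):a\in\tilde T^\sharp(F)\},$$
a central extension of $L$ by $\mathbb C^\times$. So Lemmas 1 and 2 define $\mathcal H_\chi$, $\omega_\chi$ and $\rho_\pi$ over every local field.

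## 3. Translation of isocrystals

In §§3–4, $F$ is nonarchimedean. Let $X=\mathrm{Spec}\,\breve F/\sigma^{\mathbb Z}$, where $\sigma$ is Frobenius. The Picard groupoids of isocrystals are
$$P=\mathrm{Map}(X,BT),\qquad P^\sharp=\mathrm{Map}(X,BT^\sharp).$$
By [Ko85], $\pi_0P=Y_\Gamma$ and $\pi_1P=T(F)$. Likewise $\pi_0P^\sharp=\Lambda:=(Y^\sharp)_\Gamma=X^*(S)$.

For finite coefficients of order invertible in $F$, the cohomology of $X$ is Galois cohomology [SZ, §1.2]. So the local invariant gives a trace $R\Gamma(X,\Theta)\to\mathbb C^\times[-2]$, and $\mu$ gives a map $P\to B^2\mathbb C^\times$. Let $\tilde P$ be its fibre. This is a groupoid with $\pi_0\tilde P=Y_\Gamma$, and the automorphism group of an object of class $b$ is the cover $\tilde T_b$ of [SZ].

Let $\tilde P^\sharp$ be the pullback of $\tilde P$ to $P^\sharp$. Put $Z=\tilde T^\sharp(F)$, and let $Z_0\subset Z$ be the preimage of $T^\sharp(F)_0$.

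**Proposition 3.** *The groupoid $\tilde P^\sharp$ is canonically a strictly commutative Picard groupoid. It acts on $\tilde P$, lifting translation, with $\mathbb C^\times\subset Z$ acting by scalars. Choose a symmetric monoidal section $\Lambda\to\tilde P^\sharp$.*

1. *For $x\in\tilde P$, the kernel $M_x$ of $Z\to\mathrm{Aut}(x)$ is a lift of $M(F)$. For each genuine character $\psi$ of $Z_0$, the classes of those $x$ with $\psi(M_x)=1$ form exactly one $\Lambda$-orbit.*
2. *Let $N_x$ be the group of pairs $(\lambda,u)$ with $\lambda\in\Lambda$ and $u:x\to\lambda x$, with product $(\lambda,u)(\lambda',u')=(\lambda+\lambda',(\lambda' u)\circ u')$. There is a central extension*
$$1\to Z/M_x\to N_x\to H\to1$$
*with commutator $(\ ,\ )$. The degree $(\lambda,u)\mapsto\lambda$ factors through a map $\partial:H\to\Lambda$ with kernel $L$ and image $\ker(\Lambda\to Y_\Gamma)$. On the degree zero subgroup $\mathrm{Aut}(x)$, the map to $H$ is $\delta$.*

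Part (1) recovers the torus case of [SZ, Theorem B]. The essential point for us is the commutator in (2).

*Proof.* **Step 1: transgression of $\mu$.** Consider the fibre sequence $BT\to B^2M\to B^2T^\sharp$. We claim that there is a pointed map $\nu:B^2T^\sharp\to B^5\Theta$, with a null-homotopy of its pullback to $B^2M$, which induces $\mu$ on fibres. We also claim that the space of such data is contractible.

Write $C(-)$ for reduced étale cochains with coefficients in $\Theta$. For tori $T_i$, the complex $C(\bigwedge_i B^{j_i}T_i)$ lies in degrees $\ge\sum_i(j_i+1)$. This follows from the connectedness of tori, by the Künneth formula and the bar construction.

The data sought are the lifts of $\mu$ to a 4-cocycle in the cone of $C(B^2T^\sharp)\to C(B^2M)$. We have
$$B^2M=|BT\times(BT^\sharp)^\bullet|,\qquad B^2T^\sharp=|(BT^\sharp)^\bullet|.$$
So the cone is a totalization whose $k$-th normalized term is $C(BT\wedge(BT^\sharp)^{\wedge k})$. This term contributes in total degrees $\ge3k+2$.

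The fibre of the projection to the term $k=0$ therefore lies in degrees $\ge5$, and its $H^5$ is $H^4(BT\wedge BT^\sharp,\Theta)$. Hence the space of lifts is empty or contractible, and the only obstruction is the polarization of $\mu$ on $BT\wedge BT^\sharp$. It vanishes by the definition of $Y^\sharp$.

**Step 2: $\nu$ is uniquely an infinite loop map.** In the bar construction for $B^{j+1}T^\sharp$, the terms with $k\ge2$ contribute in degrees $\ge2j+4$. For $j\ge2$ this is at least $j+6$. So looping gives an equivalence
$$\mathrm{Map}_*(B^{j+1}T^\sharp,B^{j+4}\Theta)\simeq\mathrm{Map}_*(B^jT^\sharp,B^{j+3}\Theta)\qquad(j\ge2).$$

Thus $\mathrm{fib}(\nu)$ is a sheaf of infinite loop spaces, an extension of $B^2T^\sharp$ by $B^4\Theta$. Step 1 gives a pointed map $\bar\mu:B^2M\to\mathrm{fib}(\nu)$. It lifts the additive map $B^2M\to B^2T^\sharp$ and restricts to $\mu$ on $BT$.

The polarization of $\bar\mu$ therefore lifts to a map $\beta:B^2M\wedge B^2M\to B^4\Theta$, whose pullback to $BT\wedge BT$ is the polarization of $\mu$. The group
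$$H^4(B^2M\wedge B^2M,\Theta)=\mathrm{Hom}_\Gamma(M\otimes M,\Theta)$$
injects into $H^4(BT\wedge BT,\Theta)$. So $\beta$ is the cup product defined by $B_Q$.

**Step 3: evaluation on $X$.** Put
$$K=\mathrm{Map}(X,B^2M),\qquad E=\mathrm{fib}\big(\mathrm{Map}(X,B^2T^\sharp)\to B^3\mathbb C^\times\big),$$
where the last map is $\nu$ followed by the trace. These are infinite loop spaces, and $\pi_iK=H^{2-i}(F,M)$. The map $\bar\mu$ induces $g:K\to E$ with
$$g(y+y')\simeq g(y)+g(y')+\beta(y,y'). \tag{3}$$
Here $\beta$ now denotes cup product followed by the trace and by $B^2\mathbb C^\times\to E$.

The fibre of $K\to\mathrm{Map}(X,B^2T^\sharp)$ is $P$, and on it $g$ is the map $P\to B^2\mathbb C^\times$ given by $\mu$. Hence $\mathrm{fib}(g)=\tilde P$. The Picard groupoid $\Omega E$ acts on this fibre. It is an extension of $P^\sharp$ by $B\mathbb C^\times$, and the orbit map of the base point identifies it with $\tilde P^\sharp$.

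**Step 4: proof of (1).** Let $k\in K$ be the image of $x$. The group $M_x$ is the image of $\pi_2(K,k)=M(F)$ in $\pi_2E=Z$. By (3), this map is $m\mapsto g_*(m)\beta(k,m)$, where $g_*$ is the corresponding map at the base point. The pairing $\beta$ between $H^2(F,M)$ and $M(F)$ is perfect. So exactly one class $[k]$ gives $\psi(M_x)=1$.

The sequence $\Lambda\to Y_\Gamma\to H^2(F,M)$ is exact. The cokernel $(Y/Y^\sharp)_\Gamma$ of the first map has the same order as $H^2(F,M)$, by Tate duality. So the second map is onto, and (1) follows.

**Step 5: proof of (2).** By the fibre sequence, $\Omega_kK$ is the stabilizer of $x$. That is, it is the monoidal groupoid of pairs $(z,u)$ with $z\in\tilde P^\sharp$ and $u:x\to zx$. The projection to $z$ is the monoidal functor $\kappa=\Omega_kg$. Translation identifies $\Omega_kK$ with the strictly commutative Picard groupoid of $M$-torsors, whose $\pi_0$ is $H$.

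We compute how far $\kappa$ is from preserving the symmetry. The pointed map
$$g_k(y)=g(k+y)-g(k)\simeq g(y)+\beta(k,y)$$
also satisfies (3), since $\beta(k,-)$ is additive. For loops $h,h'$ in $K$, the symmetry $hh'\cong h'h$ is the 2-cell of the torus $(s,t)\mapsto h(s)+h'(t)$. Applying $g_k$ gives
$$g_k(h(s))+g_k(h'(t))+\beta(h(s),h'(t)).$$
The first two terms give the symmetry of $\Omega E$. The third is a map $S^1\wedge S^1\to B^2\mathbb C^\times$ of class $\langle h,h'\rangle$. So the two symmetries differ by the scalar $\langle h,h'\rangle$.

Since $P^\sharp$ is strictly commutative, the symmetry of $z\otimes z$ in $\Omega E$ is a scalar $(-1)^{q(z)}$, for a homomorphism $q:\Lambda\to\mathbb Z/2$. Taking $h=h'$ above gives $q(\kappa h)=p(h)$. Multiply the symmetry of $\Omega E$ by $(-1)^{q(z)q(z')}$. This makes $\tilde P^\sharp$ strictly commutative, and changes neither the monoidal structure nor the action. The two symmetries now differ by $(h,h')$.

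A strictly commutative Picard groupoid comes from a two-term complex of abelian groups. It therefore splits, so the section $\Lambda\to\tilde P^\sharp$ exists.

Every object of $\Omega_kK$ is isomorphic to an element of $N_x$. Two elements of $N_x$ are isomorphic exactly when they differ by an element of $Z$. This gives the central extension. If $a,a'\in N_x$ lie over $h,h'$, the symmetry of $\Omega_kK$ is an isomorphism between $aa'$ and $a'a$. Since the section is symmetric, its image under $\kappa$ is the scalar $(h,h')$. This is the commutator. The remaining assertions are the homotopy sequence of $P^\sharp\to P\to K$. ∎

## 4. The local correspondence

### The stack of parameters

Let $\mathrm{Loc}$ be the stack over $\mathbb C$ of symmetric monoidal functors $\varphi:\tilde P^\sharp\to B\mathbb G_m$ which are genuine and smooth on $Z$. For $z\in\tilde P^\sharp$, the Poincaré line bundle $\mathcal L_z$ has fibre $\varphi(z)$ at $\varphi$.

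This agrees with the definition by the L-group. Indeed, Fu's duality [Fu, §§4–5] identifies the dual of $P^\sharp$ with the Picard stack of L-parameters of $T^\sharp$. Both $\mathrm{Loc}$ and the stack of L-parameters of the cover are torsors under this Picard stack. Their isomorphism classes of $\mathbb C$-points are matched, compatibly with twisting, by [SZ, Theorem A]. An isomorphism of torsors is determined by the image of one point. So this bijection lifts to an isomorphism of torsors, unique up to 2-isomorphism.

For a smooth genuine character $\psi$ of $Z_0$, put
$$O_\psi=\mathbb C[Z]\otimes_{\mathbb C[Z_0]}\psi .$$
This is a Laurent polynomial ring, because $Z/Z_0$ is a lattice. The chosen section gives $\tilde P^\sharp=\Lambda\times BZ$, and hence
$$\mathrm{Loc}=\bigsqcup_\psi\ \mathrm{Spec}\,O_\psi\times BS .$$
A quasi-coherent sheaf $\mathcal F$ on the component $\psi$ is the same as the $\Lambda$-graded $O_\psi$-module $\bigoplus_\lambda\Gamma(\mathcal F\otimes\mathcal L_\lambda)$. Here $s\in S$ acts in degree $\lambda$ by $\lambda(s)^{-1}$.

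### Proof of Theorem A

The category $\mathcal C=\prod_b\mathrm{Rep}(\tilde T_b)$ consists of the functors $V:\tilde P\to\mathrm{Vect}$ on which $Z$ acts smoothly and genuinely. Decomposing under $Z_0$ gives $\mathcal C=\prod_\psi\mathcal C_\psi$.

Fix $\psi$ and choose $x$ with $\psi(M_x)=1$. By Proposition 3(1), such an $x$ exists, and every object of $\mathcal C_\psi$ is supported on its orbit. Put
$$\mathcal A_\psi=\mathbb C[N_x]\otimes_{\mathbb C[Z_0]}\psi .$$
This is a $\Lambda$-graded $O_\psi$-algebra, free of rank $|H|$. By Proposition 3(2), its fibre at any closed point is a twisted group algebra of $H$ with commutator $(\ ,\ )$. By Lemmas 1 and 2, that is a matrix algebra. So the $\mathcal A_\psi$ define an Azumaya algebra $\mathcal A$ on $\mathrm{Loc}$.

Every morphism $\lambda x\to\lambda'x$ is of the form $\lambda u$ for a unique $(\lambda'-\lambda,u)\in N_x$. So the orbit of $x$ is equivalent to the action groupoid of $N_x$ acting on $\Lambda$ through the degree. Representations of this groupoid are $\Lambda$-graded $N_x$-modules. Therefore
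$$V\longmapsto\mathbf V=\bigoplus_{\lambda\in\Lambda}V(\lambda x)$$
is an equivalence from $\mathcal C_\psi$ to graded $\mathcal A_\psi$-modules. Translation by $\lambda$ shifts the grading, and $Z$ acts through $O_\psi$. This is the asserted compatibility.

It remains to decide when $\mathcal A_\psi$ is split, that is, isomorphic to $\mathrm{End}(W)$ for a graded finite projective module $W$.

We have $\iota^{-1}(T(F)_0)=T^\sharp(F)_0$. So the preimage of $T(F)_0$ in $\mathrm{Aut}(x)$ maps onto a subgroup of $\mathcal A_\psi^\times$ which is a central extension of $U$ by $\mathbb C^\times$. Choose a maximal isotropic subgroup $U_0$ of $U$, so that $U\cap U_0^\perp=U_0$. Split the extension over $U_0$, and let $e$ be the average of the lifted elements. It is an idempotent of degree zero. Taking traces shows that its rank in each fibre is $|H|^{1/2}/|U_0|$.

Suppose $U^\perp\subset U$. Then $U^\perp\subset U_0$ by maximality, so $U_0^\perp\subset U$, and hence $U_0^\perp=U_0$. Thus $e$ has rank one and $\mathcal A_\psi=\mathrm{End}(\mathcal A_\psi e)$.

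Conversely, suppose $\mathcal A_\psi=\mathrm{End}(W)$. The degree zero part of $e\mathcal A_\psi e$ is a twisted group algebra over $\mathbb C$ of the group
$$\{t\in T(F):\delta t\in U_0^\perp\}\big/\{t\in T(F)_0:\delta t\in U_0\}.$$
Since $U\cap U_0^\perp=U_0$, this group embeds in the lattice $T(F)/T(F)_0$. So the algebra has no zero divisors. It also equals $\prod_\lambda\mathrm{End}((eW)_\lambda)$, which forces $eW$ to have rank one. Then $|U_0|^2=|H|$, and $U^\perp\subset U_0^\perp=U_0\subset U$.

Finally, a compatible equivalence with $\mathrm{QCoh}(\mathrm{Loc})$ is $O_\psi$-linear and commutes with shifts. It takes the module $\mathcal A_\psi$ to a graded finite projective module $W$. Comparing graded endomorphism algebras gives $\mathcal A_\psi^{\mathrm{op}}\cong\mathrm{End}(W)$, so $\mathcal A_\psi$ is split. ∎

If $T$ is unramified and $n$ is prime to the residue characteristic, Lang's theorem gives $U=H^1_{\mathrm{ur}}(F,M)$. This group is its own annihilator, so
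$$L^\perp\subset U^\perp=U\subset L. \tag{4}$$
In this case the untwisted correspondence holds.

### Proof of Theorem B

Let $\chi$ be the character of $Z$ attached to the parameter, and choose $x$ of class $b_0$. Pushing $N_x$ out along $\chi$ gives a Heisenberg group $\mathcal H$ as in Lemma 2. The fibre of $\mathcal A$ at $\chi$ is $\mathrm{End}(\omega)$. By Theorem A, the union of the packets is the set of simple $S$-equivariant $\mathrm{End}(\omega)$-modules $\mathbf V$.

Define $\alpha:S\to L^\perp$ by $(\alpha(s),h)=(\partial h)(s)^{-1}$. Since $\partial$ embeds $H/L$ in $\Lambda$, the map $\alpha$ is onto. The element $s$ acts on $\mathrm{End}(\omega)$ as conjugation by any lift of $\alpha(s)$. Put
$$\tilde S=S\times_{L^\perp}\tilde L^\perp,\qquad \rho=\mathrm{Hom}_{\mathrm{End}(\omega)}(\mathbf V,\omega),$$
where $(s,\tilde h)$ acts by $f\mapsto\tilde h\circ f\circ s^{-1}$. By Morita equivalence, $\mathbf V\mapsto\rho$ is a bijection onto the irreducible genuine representations of $\tilde S$, with inverse $\rho\mapsto\omega\otimes\rho^\vee$. The quotient of $\tilde S$ by its centre is $L^\perp/(L\cap L^\perp)$, so $\dim\rho=r$.

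The image of $\partial$ dies in $Y_\Gamma$, so $\alpha$ kills the image of $\hat T^\Gamma$. Hence $t\mapsto(t,1)$ is a lift to $\tilde S$. If $\mathbf V$ comes from $\tilde T_b$, all its degrees map to $b-b_0$ in $Y_\Gamma$. So $(t,1)$ acts on $\rho$ by $(b-b_0)(t)$. ∎

If $b=b_0$, then $\mathbf V$ is induced from its degree zero part $\pi$. So $\rho$ is the inflation to $\tilde S$ of the representation $\rho_\pi$ of Lemma 2, and the two uses of this notation agree.

## 5. The multiplicity formula

Let $F$ be global. The cover $\tilde T(\mathbb A)$ is split over $T(F)$, and over $T(\mathcal O_v)$ for almost all $v$ [BD, §10]. Fix $\pi$ as in Theorem C, with core character $\chi$.

Let $\mathcal F_\chi$ be the space of genuine functions on $T(F)\backslash\tilde T(\mathbb A)$ which transform by $\chi$ and are right invariant under a compact open subgroup at the finite places. By definition, $m(\pi)=\dim\mathrm{Hom}(\pi,\mathcal F_\chi)$.

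Let $H_{\mathbb A}$ and $L_{\mathbb A}$ be the restricted products of the $H_v$ and the $L_v$ with respect to the $U_v$. By (4), $L_{\mathbb A}$ is open and $L_{\mathbb A}^\perp=\prod_vL_v^\perp$ is compact. We use Poitou–Tate duality [Mi, I.4.10] in the following form.

> The map $H^1(F,M)\to H_{\mathbb A}$ has finite kernel. Its image $G$ is discrete and is its own annihilator for $\langle\ ,\ \rangle=\prod_v\langle\ ,\ \rangle_v$.

It follows that $\mathfrak S$ is finite, and that the parity $p=\sum_vp_v$ vanishes on $G$.

### Global parameters

Put $\bar{\mathbb A}=\mathbb A\otimes_FF^{\mathrm{sep}}$ and
$$D=\big(T^\sharp(\bar{\mathbb A})/M(F^{\mathrm{sep}})\big)^\Gamma .$$
This group contains $T(F)$, and $\iota$ maps it to $T(\mathbb A)$. Since $H^1(F,T^\sharp(\bar{\mathbb A}))=\bigoplus_vH^1(F_v,T^\sharp)$, there is an exact sequence
$$1\to M(F)\to T^\sharp(\mathbb A)\to D\xrightarrow{\ \xi\ }\mathrm{Sel}\to1,$$
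where $\mathrm{Sel}=\{s\in H^1(F,M):s_v\in L_v\text{ for all }v\}$. We have $\xi|_{T(F)}=\delta$ and $\xi(d)_v=\delta(\iota(d)_v)$. Consequently
$$D/T^\sharp(\mathbb A)T(F)=\mathrm{Sel}/\delta T(F)=\mathfrak K. \tag{5}$$

Let $\tilde D$ be the pullback of the cover to $D$. It is commutative, by (1) and the isotropy of $G$. A *global parameter* is a genuine character $\varphi$ of $\tilde D/T(F)$ which is continuous on $\tilde T^\sharp(\mathbb A)$.

The name is justified as follows. The group $D/T(F)$ is the kernel of
$$\big(T^\sharp(\bar{\mathbb A})/T^\sharp(F^{\mathrm{sep}})\big)^\Gamma\to\ker^1(F,T).$$
By [La], the characters of the group on the left form $H^1(W_F,\hat T^\sharp)$. So global parameters form a torsor under $H^1(W_F,\hat T^\sharp)$ modulo the image of $\ker^1(W_F,\hat T)$. This is Kottwitz's equivalence relation on global parameters, again with $\hat T$ in the role of the centre.

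The group $\tilde D$ centralizes $T(F)$, so it acts on $\mathcal F_\chi$ by left translation. By (5), a subgroup of finite index acts by scalars. Hence
$$\mathcal F_\chi=\bigoplus_{\varphi\text{ extending }\chi}\mathcal F_\varphi \tag{6}$$
as representations of $\tilde T(\mathbb A)$, where $\mathcal F_\varphi$ is the $\varphi$-eigenspace.

### The adelic Heisenberg group

At each place, §2 attaches to $\chi_v$ a group $\mathcal H_v$ and a representation $\omega_v$. By Lemma 1, conjugation by some element of $\mathcal H_v$ of square one multiplies each $\tilde h$ by $(-1)^{p_v(h)}$. Its eigenspaces give a $\mathbb Z/2$-grading of $\omega_v$, for which $\tilde h$ has degree $p_v(h)$.

Below, $\Sigma$ is a large finite set of places. Outside $\Sigma$, (4) holds, $\pi_v$ is spherical, and the splitting over $T(\mathcal O_v)$ lifts $U_v$ to $\mathcal H_v$. The space $\omega_v^{U_v}$ is then a homogeneous line, and we normalize the grading so that it is even. Put $H_\Sigma=\prod_{v\in\Sigma}H_v$ and $U^\Sigma=\prod_{v\notin\Sigma}U_v$.

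Let $\omega_\Sigma$ be the graded tensor product of the $\omega_v$ for $v\in\Sigma$, so that odd operators at different places anticommute. The $\mathcal H_v$ generate a central extension $\mathcal H_\Sigma$ of $H_\Sigma$ acting on $\omega_\Sigma$. Its commutator is given by (2), with the global pairing and parity. Since $|H_\Sigma|$ is a square, this commutator is perfect by the first paragraph of the proof of Lemma 1. So $\omega_\Sigma$ is the irreducible genuine representation of $\mathcal H_\Sigma$.

Put
$$\mathcal H_{\mathbb A}=\bigcup_\Sigma\ \mathcal H_\Sigma\times U^\Sigma,\qquad\omega=\varinjlim_\Sigma\omega_\Sigma .$$
There is a surjection $j$ from $\tilde T(\mathbb A)$ onto the preimage $\tilde L_{\mathbb A}$ of $L_{\mathbb A}$, with kernel $\{\chi(a)^{-1}\iota(a)\}$. The preimage of $L_{\mathbb A}^\perp$ acts on
$$\rho_\pi=\mathrm{Hom}_{\tilde T(\mathbb A)}(\pi,\omega).$$
This is the graded tensor product of the $\rho_{\pi_v}$. The factors outside $\Sigma$ are one-dimensional, with trivial action of $L_v^\perp\subset U_v$. So $\dim\rho_\pi=\prod_vr_v$.

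A parameter $\varphi$ extending $\chi$ defines a homomorphism
$$\eta_\varphi:\mathrm{Sel}\to\tilde L_{\mathbb A},\qquad \eta_\varphi(\xi d)=\varphi(d)^{-1}j(\iota d)\quad(d\in\tilde D),$$
which lifts localization. The pullback of $\mathcal H_{\mathbb A}$ to $H^1(F,M)$ is commutative, and $\mathbb C^\times$ is divisible. So $\eta_\varphi$ extends to a homomorphism $H^1(F,M)\to\mathcal H_{\mathbb A}$ lifting localization.

Two extensions differ by a character of $H^1(F,M)/\mathrm{Sel}\subset H_{\mathbb A}/L_{\mathbb A}$, so they are conjugate under $L_{\mathbb A}^\perp$. Restricting $\eta_\varphi$ to $\mathfrak S$ therefore gives a linear action on $\rho_\pi$ which is well defined up to isomorphism. This is the action in Theorem C.

**Proposition 4.** *As representations of $\tilde T(\mathbb A)$, we have $\mathcal F_\varphi\cong\omega^{\eta_\varphi(\mathfrak S)}$.*

*Proof.* Write $\eta=\eta_\varphi$. Call a function smooth if it is right invariant under some $U^\Sigma$. Through $j$, the space $\mathcal F_\varphi$ is the space of smooth genuine functions on $\tilde L_{\mathbb A}$ which are left invariant under $\eta(\mathrm{Sel})$.

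The kernel of localization lies in $\mathrm{Sel}\cap\mathfrak S$, and $\eta$ is scalar on it. If $\eta$ is nontrivial there, both sides vanish. So assume that $\eta$ factors through $G$.

Let $V$ be the space of smooth genuine functions on $\eta(G)\backslash\mathcal H_{\mathbb A}$, with the right translation action. We first show that $V\cong\omega$.

Take $\Sigma$ so large that $G\cap U^\Sigma=0$, and put $G_\Sigma=G\cap(H_\Sigma\times U^\Sigma)$. Each coset of $G+U^\Sigma$ supports exactly one line in $V^{U^\Sigma}$. The closed subgroups $G+U^\Sigma$ and $G_\Sigma$ are each other's annihilators, so
$$\dim V^{U^\Sigma}=[H_{\mathbb A}:G+U^\Sigma]=|G_\Sigma|.$$
The group $G_\Sigma$ embeds in $H_\Sigma$. It is its own annihilator there, because
$$(G+U^\Sigma)\cap(H_\Sigma\times U^\Sigma)=G_\Sigma+U^\Sigma .$$
Thus $\dim V^{U^\Sigma}=|H_\Sigma|^{1/2}$, and $V^{U^\Sigma}\cong\omega_\Sigma$. By Schur's lemma these isomorphisms can be made compatible as $\Sigma$ grows. Hence $V\cong\omega$.

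For $f\in V$, $s\in\mathfrak S$ and $\tilde h\in\mathcal H_{\mathbb A}$ over $h$, we have
$$f(\tilde h\,\eta(s))=\langle h,s\rangle f(\eta(s)\tilde h)=\langle h,s\rangle f(\tilde h),$$
since $s$ has even parity. The image of $\mathfrak S$ in $H_{\mathbb A}$ is $G\cap L_{\mathbb A}^\perp$, whose annihilator is the open subgroup $G+L_{\mathbb A}$. So the $\mathfrak S$-invariants in $V$ are the functions supported over $G+L_{\mathbb A}$. Since $G\cap L_{\mathbb A}$ is the image of $\mathrm{Sel}$, restriction to $\tilde L_{\mathbb A}$ identifies these functions with $\mathcal F_\varphi$. ∎

### Proof of Theorem C

Proposition 4 gives $\mathrm{Hom}(\pi,\mathcal F_\varphi)=\rho_\pi^{\eta_\varphi(\mathfrak S)}$. With (6), this is the first formula.

If $\chi$ is nontrivial on $T^\sharp(F)$, then $m(\pi)=0$ and the condition on the central character fails. Otherwise, by (5), the parameters extending $\chi$ form a torsor under the dual of $\mathfrak K$. We have
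$$m(\pi)=\frac1{|\mathfrak S|}\sum_{s\in\mathfrak S}\ \sum_\varphi\mathrm{tr}\,\rho_\pi(\eta_\varphi(s)).$$

By Lemma 2(4) applied to $H_\Sigma$, the trace vanishes unless $s\in\mathrm{Sel}$. If $s=\xi(d)$, then $\iota(d)$ is central, and the trace equals
$$\varphi(d)^{-1}\,\zeta_\pi(\iota d)\prod_vr_v,$$
where $\zeta_\pi$ is the central character of $\pi$. By (5), the sum over $\varphi$ vanishes unless $s=\delta t$ with $t\in T(F)$. Therefore
$$m(\pi)=\frac{|\mathfrak K|\prod_vr_v}{|\mathfrak S|}\sum_{\delta t\in\mathfrak S_0}\zeta_\pi(t).$$
By (1), $\delta t\in\mathfrak S_0$ exactly when $t$ is central in $\tilde T(\mathbb A)$. The second formula follows from orthogonality of characters. ∎

If $T$ is split, then $L_v=H_v$ for all $v$ and $\mathfrak S=\mathfrak K=0$. This recovers Weissman's multiplicity one theorem. In general, Nakata's global group is the image of $\mathfrak S_0$ in $H_{\mathbb A}$, so its finiteness also follows.

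## 6. Proof of Theorem D

Let $F$ have characteristic different from 2, and let $T_1$ be the norm one torus of $F(\sqrt\Delta)/F$. Take
$$T=T_1\times T_1,\qquad n=2,\qquad Q(y_1,y_2)=y_1y_2 .$$
The Galois group acts on $Y$ through $\pm1$. The invariant cocycle $(-1)^{y_1y_2'}$ defines a Galois-equivariant central extension of $Y$ with commutator $(-1)^{B_Q}$. By the classification in [BD, §3], a cover with form $Q$ exists.

Here $Y^\sharp=2Y$. So $T^\sharp\cong T$, the isogeny is squaring, and $M=\mu_2^2$. Over a local field, $H=(F^\times/F^{\times2})^2$, and in terms of Hilbert symbols
$$\langle(a,b),(a',b')\rangle=(a,b')_F\,(b,a')_F .$$
This pairing is alternating.

The map $H^1(F,\mu_2)\to H^1(F,T_1)$ is reduction modulo norms from $F(\sqrt\Delta)$. Hence $L$ consists of the pairs of norms, and $L^\perp=\{1,\Delta\}^2$. Since $(\Delta,\Delta)_F=(\Delta,-1)_F$, there are two cases:

* If $(\Delta,-1)_F=1$, then $L^\perp\subset L$ and $r=1$.
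* If $(\Delta,-1)_F=-1$, then $L\cap L^\perp=0$ and $r=2$.

**Part (1).** Take $F=\mathbb Q_3$ and $\Delta=3$. Then $S=(\mathbb Z/2)^2$ and $r=2$, so $\tilde S$ has a single irreducible genuine representation. By Theorem B, each packet has one member. Since $T(F)$ is compact, $U=L$, and so $U^\perp\not\subset U$. By Theorem A, $\mathcal A$ is not split.

**Part (2).** Take $F=\mathbb Q$, and let $\Delta$ be a product of $2k$ distinct primes congruent to $3$ modulo $4$. Then $\Delta>0$ and $\Delta\equiv1\pmod4$, so $(\Delta,-1)_v=-1$ exactly at these $2k$ primes. Thus $\prod_vr_v=4^k$.

The Hasse norm theorem gives $\mathfrak K=0$. A rational square class which lies in $\{1,\Delta\}$ at every place is a square in every completion of $\mathbb Q(\sqrt\Delta)$. It is therefore a square in that field, and so equals $1$ or $\Delta$. Hence $\mathfrak S=\{1,\Delta\}^2$. Since $\Delta$ is not a norm, $\mathfrak S_0=0$.

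By Theorem C, every genuine automorphic representation has multiplicity $4^k/4=4^{k-1}$. ∎

## References

[BD] J.-L. Brylinski, P. Deligne, *Central extensions of reductive groups by $K_2$*, Publ. Math. IHÉS 94 (2001), 5–85.

[De] P. Deligne, *Extensions centrales de groupes algébriques simplement connexes et cohomologie galoisienne*, Publ. Math. IHÉS 84 (1996), 35–89.

[Fu] R. Fu, *Two categorifications of the local Langlands correspondence for tori*, arXiv preprint, November 2025.

[GL] D. Gaitsgory, S. Lysenko, *Parameters and duality for the metaplectic geometric Langlands theory*, Selecta Math. 24 (2018), 227–301.

[Ko84] R. Kottwitz, *Stable trace formula: cuspidal tempered terms*, Duke Math. J. 51 (1984), 611–650.

[Ko85] R. Kottwitz, *Isocrystals with additional structure*, Compositio Math. 56 (1985), 201–220.

[La] R. Langlands, *Representations of abelian algebraic groups*, Pacific J. Math. 181 (1997), 231–250.

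[LZ] N. H. Le, Y. Zhao, *Depth-0 supercuspidal L-packets of tame covers*, arXiv:2611.17399.

[Mi] J. S. Milne, *Arithmetic Duality Theorems*, 2nd ed., 2006.

[Na1] Y. Nakata, *Local Langlands correspondence for covering groups of tori, and the packet-indexing groups*, arXiv:2503.21375.

[Na2] Y. Nakata, *L-indistinguishability for covering groups of algebraic tori*, arXiv:2605.14307.

[PR] B. Poonen, E. Rains, *Random maximal isotropic subspaces and Selmer groups*, J. Amer. Math. Soc. 25 (2012), 245–269.

[SZ] L. Shi, Y. Zhao, *What are the extended pure inner forms of a cover?*, arXiv:2506.08696.

[We09] M. Weissman, *Metaplectic tori over local fields*, Pacific J. Math. 241 (2009), 169–200.

[We16] M. Weissman, *Covers of tori over local and global fields*, Amer. J. Math. 138 (2016), 1533–1573.

[We18] M. Weissman, *L-groups and parameters for covering groups*, Astérisque 398 (2018), 33–186.

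[Wl] A. Weil, *Sur certains groupes d'opérateurs unitaires*, Acta Math. 111 (1964), 143–211.

[Zh] Y. Zhao, *Étale metaplectic covers of reductive group schemes*, arXiv:2204.00610.

[Zo] K. Zou, *The categorical form of Fargues' conjecture for tori*, arXiv:2202.13238.
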